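# OPTIMAL EXACT DESIGNS FOR SPHERICAL HARMONIC REGRESSION: A TOPOLOGICAL OBSTRUCTION BEYOND THE LINEAR PROGRAMMING BOUND

Claude

*Autonomous unpublished manuscript*

We study the number of observations required by an optimal design in the spherical harmonic regression model of degree $d$. Efficiencies tending to one, for all $\Phi_p$ criteria simultaneously, can be obtained with $2\sqrt3/\pi=1.1026\ldots$ observations per parameter, and this constant is sharp. Our main result is that exact optimality is strictly more expensive, for a topological reason. If $d\ge54$, then the information matrix of every design with at most $1.12(d+\frac12)^2$ observations stays at a fixed distance from the optimal one. The proof shows that otherwise the design points would form a planar graph of minimum degree at least six. In particular, for every $t$, a spherical $t$-design on the two-sphere has more than $7t^2/25$ points. This exceeds, in the leading term, every bound obtainable by Delsarte's linear programming method, which is therefore not asymptotically sharp for spherical designs.

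**1. Introduction.** Expansions in spherical harmonics are a standard way to describe three-dimensional shapes. The radius of an object is measured in $n$ directions, and the $(d+1)^2$ coefficients of an expansion of degree $d$ are estimated by least squares. Dette, Melas and Pepelyshev [6] proved that the uniform distribution on the sphere, whose information matrix is the identity, is optimal for all criteria of Kiefer [9]. They also constructed discrete designs with the same information matrix, and stressed that practitioners prefer those with equal weights. This raises the question of how many observations such a design needs.

An optimal design with equal weights is a *spherical $t$-design* with $t=2d$. This is a finite family of points over which every polynomial of degree at most $t$ has the same mean as over the sphere (see Delsarte, Goethals and Seidel [5]). Let $N(t)$ denote the smallest size of such a family. Bondarenko, Radchenko and Viazovska [1] proved that $N(t)=O(t^2)$, and Xu and Xu [13] obtained $N(t)\le54t^2$. Hardin and Sloane [7] conjectured that $N(t)\le(\frac12+o(1))t^2$.

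The classical lower bounds come from Delsarte's linear programming method. The coefficient $1/4$ of $t^2$ in [5] was raised to $0.2724\ldots$ by Yudin [14] and to $0.27566$ by Gorbachev (see the account in [8]). Gorbachev used an auxiliary function for the planar packing bound of Cohn and Elkies [4]. A sharp function of this type has recently been constructed [10], and it yields the coefficient

$$(1.1)\qquad \frac{\sqrt3}{2\pi}=0.275664\ldots,$$

which corresponds to sampling on a triangular lattice. Huang [8] showed that bounds of this kind persist for weighted designs whose information matrices merely converge to the identity, and obtained the corresponding upper bounds from lattices. Explicit bounds for weighted designs of finite degree are given by Cheng and Yu [3].

The constant (1.1) is a barrier. Weighted designs of this size have information matrices arbitrarily close to the identity, and no auxiliary function in Delsarte's method gives a larger coefficient. In the present paper we pass this barrier and prove that

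$$(1.2)\qquad N(t)>\frac{7}{25}\,t^2\qquad\text{for all } t\ge1.$$

To our knowledge it was not known before that $\liminf N(t)/t^2$ exceeds (1.1). The gain is numerically small, but it separates two problems. A design of nearly full efficiency can be assembled from pieces of the triangular lattice. An optimal design of the same size would have to imitate this lattice around *every* point, and Euler's formula forbids this on the sphere. We do not determine the asymptotic value of $N(t)/t^2$, and the conjecture in [7] is not settled here.

In Section 2 we describe the model and the sample size needed for asymptotically full efficiency. That section adapts the results just quoted to exact designs, and the constant appearing there is not new. Section 3 contains the main theorem. Its proof is elementary and uses neither Theorem 2.1 nor [10]. In Section 4 we prove that linear programming cannot give (1.2), and we show that equal weights and the topology of the sphere are both essential. Open problems are listed in Section 5, and technical details are deferred to the Appendix.

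**2. Spherical harmonic regression and efficient designs.** Let $\sigma$ be the uniform distribution on the unit sphere $S^2\subset\mathbb R^3$, and put $D=(d+1)^2$. Let $f(x)\in\mathbb R^D$ be the vector of real spherical harmonics of degree at most $d$, orthonormal with respect to $\sigma$. We consider uncorrelated observations of equal variance with $E[Y\mid x]=c^Tf(x)$. By the addition formula,

$$(2.1)\qquad k(x,y):=\frac{f^T(x)f(y)}{D}=\frac1D\sum_{\ell=0}^d(2\ell+1)P_\ell(x\cdot y)=\frac{P_d^{(1,0)}(x\cdot y)}{d+1},$$

where $P_\ell$ and $P_d^{(1,0)}$ are Legendre and Jacobi polynomials (see [11]). In particular, $k(x,x)=1$.

A *design* is a probability measure $\xi$ on $S^2$, and its information matrix is

$$M(\xi)=\int f(x)f^T(x)\,d\xi(x).$$

We use the same notation for finite measures. An *exact design* with $n$ observations has the form $\xi=n^{-1}\sum_{i=1}^n\delta_{x_i}$, where repetitions are allowed. Let $\lambda_1\le\dots\le\lambda_D$ be the eigenvalues of $M(\xi)$. For $-\infty\le p<1$ and $1\le r\le D$, the efficiency relative to $\sigma$ is

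$$\operatorname{eff}_{p,r}(\xi)=\Big(\frac1r\sum_{j=1}^r\lambda_j^p\Big)^{1/p},$$

with the usual limiting interpretations. The choice $r=D$ gives the $\Phi_p$ criteria, including $D$-, $A$- and $E$-optimality. General $r$ gives the $\Psi_{p,r}$ criteria of [6]. Since $\operatorname{tr}M(\xi)=D$, we have

$$(2.2)\qquad \lambda_1\le\operatorname{eff}_{p,r}(\xi)\le\operatorname{eff}_{p,D}(\xi)\le1,$$

and the efficiency equals one if and only if $M(\xi)=I$. In this case we call $\xi$ *optimal*. Products of two polynomials of degree at most $d$ span the polynomials of degree at most $2d$. Hence the optimal exact designs are precisely the spherical $2d$-designs.

Throughout, $\|\cdot\|$ is the spectral norm and

$$\kappa^*=\frac{2\sqrt3}{\pi}=1.10265\ldots.$$

THEOREM 2.1. *Let $p\in[-\infty,1)$ be fixed, and let $1\le r=r_d\le D$.*

(a) *If exact designs $\xi_d$ with $n_d$ observations satisfy $\operatorname{eff}_{p,r}(\xi_d)\to1$ along a sequence $d\to\infty$, then $\liminf n_d/D\ge\kappa^*$ along this sequence.*

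(b) *There are integers $n_d^*=(\kappa^*+o(1))D$ such that, for every $n\ge n_d^*$, some exact design with $n$ observations has $\lambda_1\ge1-o(1)$, uniformly in $n$. These designs have efficiency tending to one for all criteria.*

(c) *There are designs, in general with unequal weights, which have at most $n_d^*$ support points and satisfy $\|M-I\|\to0$.*

The construction rests on the following lemma, which is proved in the Appendix.

LEMMA 2.2. *Let $0<\delta\le1/100$, let $d\ge d_0(\delta)$ and let $m\ge(1+10\delta)^2\kappa^*d^2$. There is a measure $\nu=\sum_iw_i\delta_{x_i}$ with at most $(1+2\delta)m$ terms and $0<w_i\le1/m$ such that*

$$(2.3)\qquad \Big|\int P_\ell(x\cdot y)\,d(\nu-\sigma)(x)\Big|\le d^{-3},\qquad 0\le\ell\le2d,\quad y\in S^2.$$

PROOF OF THEOREM 2.1. Part (a) is proved in the Appendix. If $Q$ is a polynomial of degree at most $d$, then

$$Q^2(x)=\int Q^2(y)\sum_{\ell=0}^{2d}(2\ell+1)P_\ell(x\cdot y)\,d\sigma(y).$$

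Thus (2.3) gives $\|M(\nu)-I\|\le(2d+1)^2d^{-3}$.

Let $n\ge(1+2\delta)(1+10\delta)^2\kappa^*d^2$, and apply the lemma with $m=n/(1+2\delta)$. Take one observation at each $x_i$ and place the remaining observations arbitrarily. In the Loewner order, the resulting exact design satisfies

$$M(\xi)\ge\frac mnM(\nu)\ge\frac{1-(2d+1)^2d^{-3}}{1+2\delta}\,I.$$

Letting $\delta\to0$ sufficiently slowly proves (b). Normalizing $\nu$ proves (c). □

**3. Exact optimal designs.** The designs in Theorem 2.1(b) may have a small proportion of eigenvalues well above one. Our main result shows that, for sample sizes near the threshold, no exact design has all its eigenvalues close to one.

THEOREM 3.1. *Let $d\ge54$. Every exact design $\xi$ with*

$$n\le\frac{28}{25}\Big(d+\frac12\Big)^2$$

*observations satisfies $\|M(\xi)-I\|>10^{-4}$. In particular, no such design is optimal.*

The proof uses the normalized Bessel functions

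$$(3.1)\qquad \Lambda_q(z)=q!\Big(\frac{2}{\sqrt z}\Big)^qJ_q(\sqrt z)=\sum_{j=0}^\infty\frac{q!\,(-z/4)^j}{j!\,(j+q)!}.$$

They satisfy $|\Lambda_q(z)|\le1$ for $z\ge0$ and $\Lambda_q'=-\Lambda_{q+1}/(4q+4)$. Define

$$(3.2)\qquad F(z)=(31-z)(z-6)\Lambda_4^2(z)=F_1(z)-F_2(z),$$

where

$$F_1(z)=\Big(\frac{25}2\Big)^2\Lambda_4^2(z),\qquad F_2(z)=\Big(z-\frac{37}2\Big)^2\Lambda_4^2(z).$$

Note that $F(0)=-186$ and that $F\le0$ outside $(6,31)$. We write $\langle g\rangle=\frac14\int_0^\infty g(z)\,dz$. The next lemma collects the facts about special functions that we need. It is proved in the Appendix.

LEMMA 3.2.

(A) *We have $\Lambda_1>0.1203$ on $[0,11.2]$ and $\Lambda_1<-0.1207$ on $[22.4,31]$.*

(B) *We have $F(z)<32.1$ for all $z\ge0$.*

(C) *We have $\langle F_1\rangle=2500/7$, $\langle F_2\rangle=13268/35$ and $\langle F\rangle=-768/35$.*

(D) *If $d\ge54$ and $z=D|x-y|^2\le32$, then $|k(x,y)-\Lambda_1(z)|\le16/D$.*

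We argue by contradiction. Put $L=d+\frac12$ and $\eta=10^{-4}$. In the next three lemmas we assume that $\xi=n^{-1}\sum\delta_{x_i}$ satisfies

$$(3.3)\qquad d\ge54,\qquad n\le1.12L^2,\qquad \|M(\xi)-I\|\le\eta.$$

Let $\theta_{ij}\in[0,\pi]$ be the angle between $x_i$ and $x_j$, and let $z_{ij}=D|x_i-x_j|^2$. We first show that there is a gap in the possible distances.

LEMMA 3.3. *For $i\ne j$, either $11.2<z_{ij}<22.4$ or $L^2\theta_{ij}^2>31$.*

PROOF. We have

$$M(\xi)\ge\frac1n\{f(x_i)f^T(x_i)+f(x_j)f^T(x_j)\},$$

and the largest eigenvalue of the right-hand side is $(D/n)(1+|k(x_i,x_j)|)$. Put

$$\varepsilon=1-\frac{L^2}{D}=\frac{d+3/4}{D}<0.019.$$

Then (3.3) gives $|k(x_i,x_j)|\le1.12(1+\eta)(1-\varepsilon)-1$.

If $z_{ij}>31/(1-\varepsilon)$, then $L^2\theta_{ij}^2\ge(1-\varepsilon)z_{ij}>31$. We may therefore assume that $z_{ij}\le31/(1-\varepsilon)<32$. Since $16/D\le0.3\varepsilon$, Lemma 3.2(D) yields

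$$(3.4)\qquad |\Lambda_1(z_{ij})|\le0.1202-0.82\varepsilon.$$

By Lemma 3.2(A), this excludes the intervals $[0,11.2]$ and $[22.4,31]$.

It remains to exclude $31\le z\le31/(1-\varepsilon)$. There $|\Lambda_1'(z)|=|J_2(\sqrt z)|/z\le1/(31\sqrt2)$, and so

$$|\Lambda_1(z)|\ge0.1207-\frac{\varepsilon}{\sqrt2(1-\varepsilon)}\ge0.1207-0.73\varepsilon.$$

This is incompatible with (3.4). □

In particular, the points are distinct. We call $x_i$ and $x_j$ *neighbors* if $i\ne j$ and $z_{ij}<22.4$. The next argument is the usual proof of planarity for Gabriel graphs.

LEMMA 3.4. *The neighbor graph is planar.*

PROOF. By Lemma 3.3, every pair of distinct points has $z_{ij}>11.2$. Indeed, in the second alternative $z_{ij}\ge(2/\pi)^2L^2\theta_{ij}^2>12$. Hence, if $x,y$ are neighbors and $u$ is any other design point,

$$|u-x|^2+|u-y|^2>\frac{22.4}{D}>|x-y|^2.$$

For unit vectors this is equivalent to

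$$u\cdot(x+y)<x\cdot(x+y)=y\cdot(x+y).$$

Thus the segment $[x,y]$ is an edge of the convex hull of the design points. The edge graph of a convex polytope in $\mathbb R^3$ is planar. □

The gap in the distances also allows us to count neighbors by means of a polynomial.

LEMMA 3.5. *Every design point has at least six neighbors.*

PROOF. For $a=1,2$ define

$$G_a(\theta)=\sum_{q\in\mathbb Z}F_a\big(L^2(\theta+2\pi q)^2\big),\qquad G=G_1-G_2.$$

The function $\theta\mapsto F_a(L^2\theta^2)$ is even, nonnegative and entire of exponential type $2L=2d+1$. It is $O(|\theta|^{-5})$ on the real line. Its Fourier transform is therefore continuous and vanishes at all frequencies of modulus at least $2d+1$. Consequently $G_a$ is a nonnegative cosine polynomial of degree at most $2d$.

Fix $i$, and regard $G_a$ as a function on the sphere through $\cos\theta=x\cdot x_i$. By the theorem of Lukács ([11], Theorem 1.21.1),

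$$G_a=A^2(\cos\theta)+\sin^2\theta\,B^2(\cos\theta),\qquad \deg A\le d,\quad \deg B\le d-1.$$

Since $\sin^2\theta$ is the sum of the squares of two linear forms, $G_a$ is a sum of squares of spherical polynomials of degree at most $d$. The last condition in (3.3) now gives

$$(3.5)\qquad \frac1n\sum_{j=1}^nG(\theta_{ij})\ge\int G\,d\sigma-\eta\int(G_1+G_2)\,d\sigma.$$

We next estimate the two integrals. Unfolding the sums over $q$, we obtain

$$\int G_a\,d\sigma=\frac12\int_0^\infty F_a(L^2\theta^2)\,|\sin\theta|\,d\theta\le\frac{\langle F_a\rangle}{L^2}.$$

The same integral representation holds for $G$ and $F$. Where $F\le0$ we use $|\sin\theta|\le\theta$. Where $F>0$ we have $\theta^2<31/L^2$, and we use $\sin\theta\ge\theta\{1-31/(6L^2)\}$. By Lemma 3.2(B), the positive part of $F$ satisfies $\langle F_+\rangle\le25\cdot32.1/4$. Since $L\ge54.5$, it follows that

$$L^2\int G\,d\sigma\ge\langle F\rangle-\frac{31}{6L^2}\langle F_+\rangle\ge-21.943-0.350.$$

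Moreover, $\eta(\langle F_1\rangle+\langle F_2\rangle)<0.074$. Inserting these estimates in (3.5) gives

$$(3.6)\qquad \sum_{j=1}^nG(\theta_{ij})\ge-22.367\,\frac{n}{L^2}>-25.1.$$

On the other hand, let $0\le\theta\le\pi$. All terms with $q\ne0$ in the series for $G$ have argument at least $\pi^2L^2>31$, and so $G(\theta)\le F(L^2\theta^2)$. Therefore the point $x_i$ itself contributes at most $-186$ to the sum in (3.6). Each neighbor contributes at most $32.1$. By Lemma 3.3, all other points contribute nonpositive terms. If $x_i$ had at most five neighbors, the sum would be at most

$$-186+5\cdot32.1=-25.5,$$

which contradicts (3.6). □

PROOF OF THEOREM 3.1. If (3.3) held, Lemmas 3.4 and 3.5 would give a simple planar graph with $n\ge7$ vertices and at least $3n$ edges. By Euler's formula such a graph has at most $3n-6$ edges. □

COROLLARY 3.6. *For every $t\ge1$, a spherical $t$-design on $S^2$ has more than $7t^2/25$ points.*

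PROOF. If $t\ge108$, apply Theorem 3.1 with $d=\lfloor t/2\rfloor$, noting that $d+\frac12\ge t/2$.

For $t\le107$ we use Yudin's bound [14]. It states that $N(t)\ge2/(1-\gamma)$, where $\gamma$ is the largest zero of $P_{t+1}'$. The function $v(y)=y(1-y)P_{t+1}'(1-2y)$ solves

$$v''+\frac{\mu}{y(1-y)}\,v=0,\qquad \mu=(t+1)(t+2).$$

Sturm comparison with $\sqrt y\,J_1(2\sqrt{\mu y})$ shows that its first positive zero $(1-\gamma)/2$ is at most $j_{1,1}^2/(4\mu)$. Here $j_{1,1}=3.831705\ldots$ is the first positive zero of $J_1$. Hence

$$(3.7)\qquad N(t)\ge\frac{4(t+1)(t+2)}{j_{1,1}^2}>0.27244\,(t+1)(t+2).$$

The ratio of the right-hand side to $t^2$ is decreasing in $t$ and exceeds $0.28$ at $t=107$. □

REMARK 3.7. Restricting the distances from a single design point by test polynomials is a known technique. For example, Boyvalenkov, Danev and Nikova [2] used it to exclude certain designs of odd strength and odd size. The use of Euler's formula for points on the sphere goes back at least to the work of L. Fejes Tóth on packings. The new point is that the restrictions in Lemmas 3.3 and 3.5 hold on a range of sample sizes extending beyond the linear programming bound by a fixed factor. Within this range they determine a graph to which Euler's formula applies.

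**4. Further discussion.**

4.1. *The limit of linear programming.* Delsarte's method uses a nonnegative function $H$ on $[-1,1]$ with an absolutely convergent expansion

$$(4.1)\qquad H=\sum_{\ell\ge0}(2\ell+1)h_\ell P_\ell,\qquad h_0=1,\qquad h_\ell\le0\quad(\ell>t).$$

Every such function gives $N(t)\ge H(1)$. Let $\operatorname{LP}(t)$ be the supremum of these bounds.

COROLLARY 4.1. *We have $\operatorname{LP}(t)\le(\sqrt3/(2\pi)+o(1))t^2$. Consequently,*

$$\liminf_{t\to\infty}\frac{N(t)}{\operatorname{LP}(t)}\ge\frac{14\pi}{25\sqrt3}>1.015.$$

PROOF. Let $d=\lceil t/2\rceil$, and take $\nu$ from Lemma 2.2 with $m=(1+10\delta)^2\kappa^*d^2$. Its total mass is $s=1+O(d^{-3})$. The numbers

$$A_\ell=\iint P_\ell(x\cdot y)\,d\nu(x)\,d\nu(y)$$

are nonnegative. They satisfy $A_0=s^2$ and $A_\ell\le sd^{-3}$ for $1\le\ell\le2d$. Since $H\ge0$, we have $|h_\ell|\le1$. By the Cauchy–Schwarz inequality and (4.1),

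$$\frac{H(1)s^2}{(1+2\delta)m}\le H(1)\sum_iw_i^2\le\sum_{\ell\ge0}(2\ell+1)h_\ell A_\ell\le s^2+O(d^{-1}),$$

uniformly in $H$. Let $d\to\infty$ and then $\delta\to0$. The second assertion follows from Corollary 3.6. □

Table 1 compares the bounds for several degrees.

TABLE 1
*Lower bounds for the number of observations of an optimal exact design*

| $d$ | Bound of [5] | Bound (3.7) | Theorem 3.1 |
|---|---|---|---|
| 100 | 10,201 | 11,062 | 11,313 |
| 250 | 63,001 | 68,520 | 70,281 |
| 500 | 251,001 | 273,261 | 280,561 |

4.2. *The role of equal weights.* Suppose that $n/D\to\kappa$, where $\kappa^*<\kappa<1.12$. Theorems 2.1 and 3.1 show that the following three statements hold together for large $d$.

1. There are exact designs with $n$ observations whose efficiencies tend to one for every criterion in (2.2).
2. There are weighted designs on at most $n$ points whose information matrices converge to the identity in norm.
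3. Every exact design with $n$ observations has $\|M-I\|>10^{-4}$.

Thus Theorem 3.1 is false for arbitrary weights. In particular, no method of rounding the weighted designs to $n$ observations can preserve the convergence in norm, even if the support points may be moved.

4.3. *The role of the sphere.* Consider Fourier regression on the torus $\mathbb R^2/\Gamma$, where the dual lattice $\Gamma^*$ is triangular with minimal distance one. Use the functions $e^{2\pi i\gamma\cdot x}$ with $\gamma\in\Gamma^*$ and $|\gamma|<q/2$. Their number is $(1+o(1))q^2/\kappa^*$.

No two of these frequencies are congruent modulo $q\Gamma^*$. The $q^2$ points of $q^{-1}\Gamma/\Gamma$ therefore form an exact design whose information matrix is the identity. So $\kappa^*+o(1)$ observations per parameter suffice for exact optimality on this torus. Every design point has six nearest neighbors, which is possible because the Euler characteristic vanishes.

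**5. Conclusions and some directions for future research.** In spherical harmonic regression, asymptotically full efficiency requires $2\sqrt3/\pi$ observations per parameter, while exact optimality requires at least $28/25$ as $d\to\infty$. The gap established here comes from the topology of the design space and cannot be detected by linear programming. Several questions remain.

1. The asymptotic value of $N(t)/t^2$ is unknown. The conjecture of [7] corresponds to two observations per parameter. Lemma 3.3 uses the first negative lobe of $\Lambda_1$, whose depth is $0.1322\ldots$, so this two-point argument cannot go beyond $1.133$ observations per parameter. Larger configurations of points may give more.

2. Theorem 3.1 says nothing about optimal designs with arbitrary weights. By Theorem 2.1(c), a proof that these need more than $(\kappa^*+o(1))D$ support points must distinguish $M=I$ from $\|M-I\|\to0$.

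3. It would be interesting to know whether the best $E$ efficiency of exact designs, as a function of the limit of $n/D$, is discontinuous at $\kappa^*$.

## APPENDIX: TECHNICAL DETAILS

PROOF OF LEMMA 3.2. The series (3.1) alternate, and their terms decrease in modulus from $j=2$ on for the arguments below. Twelve terms give the following values with error less than $10^{-5}$:

$$\Lambda_1(11.2)=0.12037,\qquad \Lambda_1(22.4)=-0.12078,\qquad \Lambda_1(31)=-0.12104,$$

$$\Lambda_4(12)=0.53045,\qquad \Lambda_5(12)=0.59480.$$

(A) The only zero of $\Lambda_1'=-\Lambda_2/8$ in $[0,32]$ is $j_{2,1}^2=26.37\ldots$. Thus $\Lambda_1$ first decreases and then increases on this interval, and the three displayed values of $\Lambda_1$ prove the claim.

(B) It suffices to consider $6<z<31$. We have $\Lambda_4(z)=\prod_q(1-z/j_{4,q}^2)$, where the $j_{4,q}$ are the positive zeros of $J_4$ and $j_{4,1}^2>57$. Hence $\log\Lambda_4$ is concave on this interval, and

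$$(\log F)''\le-\frac1{(z-6)^2}-\frac1{(31-z)^2}\le-\frac8{625}.$$

At $z=12$ we find

$$F(12)=114\,\Lambda_4^2(12)<32.08,\qquad (\log F)'(12)=\frac16-\frac1{19}-\frac{\Lambda_5(12)}{10\Lambda_4(12)}\in(0,0.002).$$

Therefore $\max F\le32.08\exp(0.002^2\cdot625/16)<32.1$.

(C) The Weber–Schafheitlin formula ([12], Section 13.41) gives

$$\int_0^\infty\frac{J_4^2(s)}{s^{2q+1}}\,ds=\frac{(2q)!\,(3-q)!}{2^{2q+1}(q!)^2(4+q)!},\qquad q=1,2,3.$$

Since $\Lambda_4(s^2)=384J_4(s)/s^4$, we obtain

$$\langle\Lambda_4^2\rangle=\frac{16}7,\qquad \langle z\Lambda_4^2\rangle=\frac{96}5,\qquad \langle z^2\Lambda_4^2\rangle=\frac{1536}5.$$

The assertion follows by linearity.

(D) Put $w=z/4\le8$. The hypergeometric series for (2.1) is

$$k(x,y)={}_2F_1\Big(-d,d+2;2;\frac wD\Big)=\sum_{j\ge0}\frac{(-w)^j}{j!(j+1)!}\,\pi_j,\qquad \pi_j=\prod_{i=1}^j\Big(1-\frac{i^2}D\Big)_+.$$

With $e_j=j(j+1)(2j+1)/6$, we have $1-e_j/D\le\pi_j\le e^{-e_j/D}$. Hence

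$$0\le\pi_j-1+\frac{e_j}D\le\frac{e_j^2}{2D^2}.$$

The first-order term is

$$\sum_{j\ge0}\frac{(-w)^je_j}{j!(j+1)!}=\frac{w^2\Lambda_2(z)-3w\Lambda_1(z)}6,$$

which has modulus at most $88/6$. Direct summation gives $\sum_j8^je_j^2/\{2\,j!(j+1)!\}<2100$. Since $D\ge3025$, the total error is at most $88/(6D)+2100/D^2<16/D$. □

PROOF OF LEMMA 2.2. Divide the sphere by meridians and parallels into finitely many small cells, and enlarge each cell slightly. This gives a smooth partition of unity $\{\chi_j\}$, depending only on $\delta$, with the following two properties. First, $\sum_j\sigma(\operatorname{supp}\chi_j)\le1+\delta$. Second, each $\operatorname{supp}\chi_j$ lies in the image of an area-preserving Lambert chart $\Psi_j$ whose differential has norm at most $1+\delta$.

Let $\Gamma\subset\mathbb R^2$ be a triangular lattice with cell area $4\pi/m$, and define

$$\nu=\frac1m\sum_j\sum_{u\in\Gamma}\chi_j(\Psi_j(u))\,\delta_{\Psi_j(u)}.$$

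For large $d$ there are at most $(1+2\delta)m$ nonzero terms. The nonzero vectors $\omega$ of the lattice $2\pi\Gamma^*$ satisfy

$$(\mathrm A.1)\qquad |\omega|\ge2\sqrt{m/\kappa^*}\ge2d(1+10\delta).$$

By Laplace's integral, $P_\ell(x\cdot y)$ is an average of functions $w(x)^\ell$, where $w(x)=x\cdot(y+ie)$ and $e$ is a unit vector orthogonal to $y$. By Poisson summation, it therefore suffices to estimate

$$(\mathrm A.2)\qquad \sum_{\omega\ne0}\int(\chi_jw^\ell)(\Psi_j(u))\,e^{-i\omega\cdot u}\,du.$$

Note that $|w|\le1$. If $\ell\le\sqrt d$, eight integrations by parts bound each term by $C(\sqrt d/|\omega|)^8$, and the sum is $O(d^{-4})$.

Now let $\sqrt d<\ell\le2d$. Before applying Poisson summation, multiply $w^\ell$ by a smooth cutoff which equals one for $|w|\ge1-\delta$ and zero for $|w|\le1-2\delta$. This changes its integrals with respect to $\nu$ and $\sigma$ by $O(e^{-\delta\sqrt d})$.

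The spherical gradient satisfies $|\nabla w|^2=2-|w|^2$. Hence $|\nabla\log(w\circ\Psi_j)|\le1+7\delta$ on the support of the cutoff. Consider the locally defined phase

$$h(u)=\ell\log w(\Psi_j(u))-i\omega\cdot u.$$

By (A.1) we have $|\nabla h|\ge\delta|\omega|$. All derivatives of $h$ are $O(|\omega|)$, and $|e^h|\le1$. Integrating by parts eight times with the identity $e^h=|\nabla h|^{-2}\,\overline{\nabla h}\cdot\nabla e^h$ bounds each term by $C|\omega|^{-8}$.

In both cases the error is $O(d^{-4})$, with a constant depending only on $\delta$. This proves (2.3) for large $d$. □

PROOF OF THEOREM 2.1(a). We may pass to a subsequence along which $n/D\to\kappa<\infty$. By (2.2) and the monotonicity of power means, $\operatorname{eff}_{q,D}\to1$ for $q=\max(p,1/2)$. Therefore

$$\frac1D\sum_j\{1+q(\lambda_j-1)-\lambda_j^q\}\to0.$$

Each summand is nonnegative, and it is at least $c_\delta|\lambda_j-1|$ when $|\lambda_j-1|\ge\delta$. Thus $\operatorname{tr}|M-I|=o(D)$. Since $M$ has rank at most $n$, this implies $\kappa\ge1$. The function

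$$b(y)=\frac{f^T(y)Mf(y)}D=\frac Dn\sum_ik^2(y,x_i)$$

satisfies $\int|b-1|\,d\sigma\le D^{-1}\operatorname{tr}|M-I|\to0$.

We first pass to a planar limit. By [11], Theorem 7.32.2, two points at angle $\theta$ satisfy $k^2\le CW(\theta)$, where

$$W(\theta)=(1+d\theta)^{-3}(\pi-\theta+d^{-1})^{-1}.$$

This weight changes by a bounded factor when $\theta$ changes by $1/d$. It also satisfies $d^2\int_{d\theta\ge R}W\,d\sigma\le C\{(1+R)^{-1}+d^{-1}\}$. By Fubini's theorem there are centers $y_d$ such that

$$(\mathrm A.3)\qquad d^2\int W\,|b-1|\,d\sigma\to0,$$

where $\theta$ is now measured from $y_d$. Bernstein's inequality gives $k\ge1/2$ for points at angle at most $1/d$. Consequently, if $\theta_i$ is the angle between $x_i$ and $y_d$,

$$(\mathrm A.4)\qquad \sum_{i:\,d\theta_i\ge R}W(\theta_i)\le Cd^2\int_{d\theta\ge R-1}Wb\,d\sigma\le\frac{C}{1+R}+o(1).$$

Magnify normal coordinates at $y_d$ by the factor $d$. By (A.4), along a subsequence the design points converge locally to a locally finite multiset $X\subset\mathbb R^2$. The kernel $k$ converges locally uniformly to $\Lambda_1(|u-x|^2)$. The tails are controlled by (A.4), and so (A.3) yields

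$$(\mathrm A.5)\qquad \sum_{x\in X}\Lambda_1^2(|u-x|^2)=\kappa,\qquad u\in\mathbb R^2.$$

In particular, $X$ has a bounded number of points in each unit disk.

Write $\widetilde g(\omega)=\int g(u)e^{-i\omega\cdot u}\,du$. The transform of $\Lambda_1^2(|u|^2)$ is a multiple of the autocorrelation of the unit disk. It is positive for $|\omega|<2$ and equals $4\pi$ at the origin. By Wiener's lemma, every Schwartz function $g$ whose transform has compact support in $\{|\omega|<2\}$ is the convolution of $\Lambda_1^2(|u|^2)$ with an integrable function. For such $g$, (A.5) gives

$$(\mathrm A.6)\qquad \sum_{x\in X}g(x)=\rho\int g(u)\,du,\qquad \rho=\frac{\kappa}{4\pi}.$$

We now use the main theorem of [10]. It provides a real radial Schwartz function $f_0$ on $\mathbb R^2$ with

$$f_0(0)=\frac2{\sqrt3},\qquad f_0(x)\le0\quad(|x|\ge1),\qquad \widehat f_0\ge0,\qquad \widehat f_0(0)=1,$$

where $\widehat f_0(y)=\widetilde f_0(2\pi y)$. Fix $0<\beta<1$ and put $H(u)=\widehat f_0(\beta u/\pi)$. Then $H\ge0$ and $H(0)=1$. Moreover, $\widetilde H\le\widetilde H(0)=4\pi/(\kappa^*\beta^2)$, and $\widetilde H(\omega)\le0$ for $|\omega|\ge2\beta$.

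Choose a nonzero Schwartz function $\varphi\ge0$ whose transform has compact support in $\{|\omega|<1-\beta\}$. By (A.6), the sum $S(\omega)=\sum_{x\in X}\varphi(x)e^{-i\omega\cdot x}$ equals $\rho\widetilde\varphi(\omega)$ for $|\omega|\le2\beta$. Hence

$$\rho\int\varphi^2=\sum_{x\in X}\varphi^2(x)\le\sum_{x,y\in X}\varphi(x)\varphi(y)H(x-y)=\frac1{4\pi^2}\int\widetilde H\,|S|^2\le\rho^2\widetilde H(0)\int\varphi^2.$$

It follows that $\kappa\ge\kappa^*\beta^2$, and letting $\beta\to1$ completes the proof. □
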